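\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CR}{\mathcal C_R}
\newcommand{\Pol}{\mathcal P}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript
\begin{center}{\Large\bf The ASEP Fredholm Determinant by Interpolation}\end{center}

\begin{abstract}
For the asymmetric simple exclusion process (ASEP) with step initial condition, Tracy and Widom \cite{TW2} expressed the distribution of the position of the $m$th particle as a contour integral of a Fredholm determinant. This note gives a short self-contained proof, valid for all nonzero jump rates. When time is made discrete, their operator reduces to a finite matrix, which acts on polynomials by a substitution followed by a multiplication. The characteristic polynomial of this matrix is identified by interpolation in one variable, and the time step is then sent to zero. No Bethe Ansatz, duality, moment formula or multiple integral is used.
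\end{abstract}

\head{I. Introduction}

In the asymmetric simple exclusion process \cite{Sp} each site of $\Z$ holds at most one particle. A particle tries to step right at rate $p$ and left at rate $q=1-p$, and it succeeds if the site it aims at is empty. Under the step initial condition the sites occupied at time zero are $1,2,\ldots$, and $x_m(t)$ is the position at time $t$ of the particle that started at $m$. Tracy and Widom \cite{TW2} found a formula for $\PP(x_m(t)\le x)$ in terms of a Fredholm determinant. It is (\ref{main}) below, and it was the starting point of their asymptotic analysis \cite{TW3}.

There are two standard derivations, which are compared in \cite{Co}. The original one begins with the Bethe Ansatz transition probabilities for finitely many particles. Symmetrization identities and a limit in the number of particles lead to a series of multiple integrals \cite{TW1}, and this is summed in \cite{TW2} with the help of Cauchy's determinant. The shorter one, due to Borodin, Corwin and Sasamoto \cite{BCS}, begins with duality. An infinite system of differential equations is solved by a multiple contour integral, and the solution is shown to be unique. It is then summed to give moment formulas on nested contours, from which the determinant is obtained by deforming the contours and symmetrizing. The treatments of the stochastic six-vertex model in \cite{BCG,BP} also pass through multiple integrals for moments.

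We use none of these steps. In Section II we prove an identity for a finite system in discrete time, by checking that two polynomials of degree at most $\ell$ agree at $\ell+1$ points. In Section III we let the time step tend to zero. Apart from the construction of ASEP by Poisson clocks, we take for granted only that a smooth kernel on a circle is trace class and that the determinant is continuous in the trace norm.

The ingredients have a history. The finite system is the stochastic six-vertex model \cite{GS,BCG} on a rectangle. The interpolation argument, with its use of the Yang--Baxter equation, is the method of Korepin \cite{Ko} and Izergin \cite{Iz}. That the expectation we compute is given by a finite determinant is known in other forms: see Borodin's matching with Schur measures \cite{Bo}, its second proof in \cite[Appendix C]{ABW}, and the one-parameter deformation of Izergin's determinant in \cite{Wa,WZ}. Writing such determinants in an arbitrary basis of polynomials is due to Minin, Pronko and Tarasov \cite{MPT}, who extended formulas of Kostov and of Foda and Wheeler. The convergence to ASEP was predicted in \cite{BCG} and proved in general by Aggarwal \cite{Ag}, using the graphical construction of Harris \cite{Ha}. We prove the case we need by the same idea.

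What this note adds is the route, and in particular the use of the operator $T$ in (\ref{T}). For this operator the recursions come from cancelling one linear factor, the homogeneous case needs no limit, and the matrix in that case is a block of the discretized Tracy--Widom operator. No change of variable is made, so the cases $p<q$, $p=q$ and $p>q$ are treated together.

\head{II. The Formula and Its Finite Analogue}

Assume that $p$ and $q$ are positive, and write
\[\tau=p/q,\qquad (\la;\tau)_k=\prod_{j=0}^{k-1}(1-\la\tau^j),\qquad \ep(\xi)=p\,\xi^{-1}+q\,\xi-1.\]
Let $\CR$ be the circle $|\xi|=R$, where $qR^2>R+p$. For $x\in\Z$ and $t\ge0$ the kernel
\[K(\xi,\xi')=\frac{\xi^x\,e^{\ep(\xi)t}}{p+q\xi\xi'-\xi}\]
is smooth on $\CR\times\CR$, and so defines a trace class operator $Kf(\xi)=\int_{\CR}K(\xi,\xi')f(\xi')\,d\xi'$ on $L^2(\CR)$.\footnote{Contours are positively oriented, and the factor $1/2\pi i$ is included in the integral sign.} The theorem of \cite{TW2} is that for every $m\ge1$
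\be \PP(x_m(t)\le x)=\int\frac{\det(I-\la qK)}{(\la;\tau)_m}\,\frac{d\la}{\la},\label{main}\ee
where the contour is a circle enclosing $0,1,\tau^{-1},\ldots,\tau^{1-m}$.

Let $N$ be the number of particles at sites $\le x$ at time $t$, so that the left side is $\PP(N\ge m)$. For an integer $k\ge0$ we have
\be \int\frac{(\la;\tau)_k}{(\la;\tau)_m}\,\frac{d\la}{\la}=
\begin{cases}1&\text{if }k\ge m,\\ 0&\text{if }k<m.\end{cases}\label{ind}\ee
Indeed, in the first case the quotient is a polynomial equal to 1 at $\la=0$, and in the second the integrand is $O(\la^{-2})$ at infinity. So the determinant should be the expected value of $(\la;\tau)_N$. We prove a statement of this kind for a finite system.

\medskip
\noindent{\bf The finite system}. Take integers $n,\ell\ge0$ and the sites $1-n,\ldots,\ell$, of which the positive ones are occupied initially. By \emph{bond} $b$ we mean the pair of sites $b,\,b+1$. Let $L_b$ be the Markov generator for jumps across this bond alone: $01\to10$ at rate $q$ and $10\to01$ at rate $p$. Set
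\[M_b(s)=I+sL_b.\]
Distributions are row vectors, so the factors in a product act in order from left to right. Define
\[d(u,v)=q-u+puv,\qquad \beta(u,v)=\frac{v-u}{d(u,v)}.\]
Given complex parameters $u_1,\ldots,u_n$ and $v_1,\ldots,v_\ell$ with all $d(u_i,v_j)\ne0$, the $i$th \emph{sweep} is
\[S_i=M_{1-i}(\beta(u_i,v_1))\,M_{2-i}(\beta(u_i,v_2))\cdots M_{\ell-i}(\beta(u_i,v_\ell)).\]
Let $\eta_0$ be the initial configuration and $\nu(\eta)$ the number of particles of $\eta$ at sites $\le\ell-n$. Put
\[F=\sum_\eta\,(S_1\cdots S_n)(\eta_0,\eta)\;(\la;\tau)_{\nu(\eta)}.\]
When all $\beta(u_i,v_j)$ lie in $[0,1]$ the matrices are stochastic, and $F$ is the expected value of $(\la;\tau)_\nu$ after the $n$ sweeps.

Next, let $\Pol_\ell$ be the space of polynomials in $w$ of degree less than $\ell$, and set
\[\ph(w)=\frac{1-pw}{q},\qquad (A_\ell h)(w)=\ph(w)^{\ell-1}\,h\big(1/\ph(w)\big),\qquad G(w)=\prod_{i=1}^n q\,\beta(u_i,w).\]
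The operator $A_\ell$ maps $\Pol_\ell$ to itself. We define $T$ on $\Pol_\ell$ by
\be Th\equiv G\cdot A_\ell h\quad\text{modulo}\quad (w-v_1)\cdots(w-v_\ell).\label{T}\ee
This makes sense, and $T$ is continuous in the parameters, because multiplication by $d(u_i,w)$ modulo this polynomial has determinant $\prod_j d(u_i,v_j)\ne0$. When the $v_j$ are distinct, $Th$ is the polynomial that interpolates $G\cdot A_\ell h$ at these points. The finite identity is
\be F=\det(I-\la T).\label{finite}\ee

By continuity we may assume in proving it that the $v_j$ are distinct, that none equals $1/\tau$, and that all $d(v_j,v_k)\ne0$. We shall show that each side of (\ref{finite}) has the following properties.

\medskip
\noindent(a) {\it When $n=0$ it equals $(\la;\tau)_\ell$.}

\smallskip
\noindent(b) {\it Multiplied by $\prod_j d(u_1,v_j)$, it is a polynomial in $u_1$ of degree at most $\ell$.}

\smallskip
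\noindent(c) {\it At $u_1=1/\tau$ it becomes the same quantity for $(n-1,\ell)$, with $u_1$ omitted.}

\smallskip
\noindent(d) {\it At $u_1=v_1$ it becomes the same quantity for $(n-1,\ell-1)$, with $u_1,v_1$ omitted.}

\smallskip
\noindent(e) {\it It is symmetric in $v_1,\ldots,v_\ell$.}

\medskip
\noindent These give (\ref{finite}) by induction on $n$, starting from (a). For by (c), (d), (e) and the induction hypothesis the two sides agree at the $\ell+1$ points $u_1=1/\tau,v_1,\ldots,v_\ell$, and then by (b) they agree for all $u_1$.

\medskip
\noindent{\bf The right side}. Property (e) is clear from (\ref{T}). Property (c) holds because $d(1/\tau,w)=q(w-1/\tau)$, so that $q\beta(1/\tau,w)=1$. For (b), use the values $h(v_j)$ as coordinates on $\Pol_\ell$. Then the $j$th row of $T$ is $\beta(u_1,v_j)$ times a row independent of $u_1$, so the $j$th row of $I-\la T$, multiplied by $d(u_1,v_j)$, has degree at most one in $u_1$.

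The other two properties come from the identity
\be A_\ell\big((w-a)\,g\big)=(1-a\,\ph(w))\,A_{\ell-1}g=\frac{d(a,w)}{q}\,A_{\ell-1}g,\qquad g\in\Pol_{\ell-1}.\label{factor}\ee
If $n=0$ then $T=A_\ell$. Since $d(1,w)=p(w-1)$, the case $a=1$ of (\ref{factor}) shows that $A_\ell$ preserves $(w-1)\Pol_{\ell-1}$ and acts there as $\tau A_{\ell-1}$. It acts as the identity on the one-dimensional quotient, because $(A_\ell h)(1)=h(1)$. By induction its eigenvalues are $1,\tau,\ldots,\tau^{\ell-1}$, which is (a).

If $u_1=v_1=a$ then $G(a)=0$. So the range of $T$ lies in $(w-a)\Pol_{\ell-1}$, and $\det(I-\la T)$ may be computed on this subspace. The first factor of $G$ is $q(w-a)/d(a,w)$, and (\ref{factor}) cancels its denominator. Hence
\[T\big((w-a)\,g\big)=(w-a)\,T'g,\]
where $T'$ is the operator with $u_1$ and $v_1$ omitted. This is (d).

\medskip
\noindent{\bf The left side}. Properties (a) and (b) are immediate from the definition of $F$.

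If $u_1=1/\tau$ then each factor of $S_1$ is of the form $M_b(1/q)$, which takes $01$ to $10$ with certainty. So the first sweep carries the hole at $0$ to the site $\ell$, which no later sweep touches. The other sites now hold $n-1$ holes followed by $\ell$ particles. After a shift by one site, this configuration, the remaining sweeps and $\nu$ are those of the system $(n-1,\ell)$. This is (c).

If $u_1=v_1$ then the first factor of $S_1$ is the identity and each of the others finds both its sites occupied, so the first sweep does nothing. For $i\ge2$ the first factor of $S_i$ does nothing either: by induction on $i$ all earlier moves were on bonds $\ge3-i$, so its sites $1-i$ and $2-i$ are still empty. There remain the factors $M_{j-i}(\beta(u_i,v_j))$ with $i,j\ge2$, and these make up the system $(n-1,\ell-1)$. The two discarded sites do not affect $\nu$, since $1-n$ is empty and $\ell$ is not counted. This is (d).

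For (e) we use the Yang--Baxter equation
\be M_b(r)\,M_{b+1}(r')\,M_b(s)=M_{b+1}(s)\,M_b(r')\,M_{b+1}(r),\label{YB}\ee
where $r=\beta(u,v)$, $r'=\beta(u,v')$ and $s=\beta(v,v')$. To verify it, write $L=L_b$ and $L'=L_{b+1}$. If the three sites involved hold one particle then, with states indexed by its position, these are the rank-one matrices
\[L=(p,\,-q,\,0)^{\mathsf T}\,(-1,\,1,\,0),\qquad L'=(0,\,p,\,-q)^{\mathsf T}\,(0,\,-1,\,1).\]
If the sites hold one hole the same is true with $p$ and $q$ exchanged, and otherwise $L=L'=0$. Thus in all cases
\[L^2=-L,\qquad L'^2=-L',\qquad LL'L=pq\,L,\qquad L'LL'=pq\,L'.\]
It follows that the difference of the two sides of (\ref{YB}) is
\[\big[s\,(1-r+pq\,rr')-(r'-r)\big]\,(L-L').\]
The bracket vanishes because
\[r'-r=\frac{(v'-v)\,d(u,u)}{d(u,v)\,d(u,v')},\qquad 1-r+pq\,rr'=\frac{d(v,v')\,d(u,u)}{d(u,v)\,d(u,v')}.\]
(With denominators cleared, both identities are of degree one in $v'$, and one compares the slopes and the values at $v'=u$.)

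Now let $1\le j<\ell$ and $s=\beta(v_j,v_{j+1})$, and let $\tilde S_i$ be $S_i$ with $v_j$ and $v_{j+1}$ exchanged. Matrices on disjoint bonds commute, so (\ref{YB}) with $b=j-i$ gives $S_i\,M_{j-i}(s)=M_{j-i+1}(s)\,\tilde S_i$. Therefore
\[S_1\cdots S_n\,M_{j-n}(s)=M_j(s)\,\tilde S_1\cdots\tilde S_n.\]
The factor $M_j(s)$ does nothing to $\eta_0$, in which $j$ and $j+1$ are both occupied. The factor $M_{j-n}(s)$ does nothing to a function of $\nu$, since $j-n$ and $j-n+1$ are both counted. This gives (e) and completes the proof of (\ref{finite}).

\head{III. Passage to Continuous Time}

Fix $x$ and $t$. For $n>|x|$ we take
\[\ell=n+x,\qquad \delta=1-e^{-t/n},\qquad \text{all }v_j=0,\qquad \text{all }u_i=-\frac{q\delta}{1-\delta}.\]
Then $d(u_i,v_j)=q/(1-\delta)\ne0$, and
\[\beta(u_i,v_j)=\delta,\qquad G(w)=\left(\frac{(1-\delta)\,w+q\delta}{1-p\delta w}\right)^n.\]
The sweeps are now stochastic. Let $N_n$ be the number of particles at sites $\le x$ after the last of them, so that $F=\EE\,(\la;\tau)_{N_n}$.

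We first recognize $T$. Let $K_n$ be the operator on $L^2(\CR)$ with kernel
\[K_n(\xi,\xi')=\frac{f_n(\xi)}{p+q\xi\xi'-\xi},\qquad f_n(\xi)=\xi^\ell\,G(1/\xi)=\xi^x\left(\frac{1-\delta+q\delta\,\xi}{1-p\delta\,\xi^{-1}}\right)^n.\]
The denominator of the kernel is $q\xi\,(\xi'-\ph(1/\xi))$, and $|\ph(1/\xi)|<R$ on $\CR$ by the choice of $R$. So by Cauchy's formula $qK_n$ annihilates $\xi^k$ when $k<0$, and
\[qK_n\,\xi^k=\xi^{\ell-1}\,G(1/\xi)\,\ph(1/\xi)^k\qquad\text{when }k\ge0.\]
Since $R>1$ and $G$ is analytic for $|w|\le1$, the Laurent series of the right side contains only powers of $\xi$ less than $\ell$. Thus the matrix of $qK_n$ in the orthogonal basis $\{\xi^k\}_{k\in\Z}$ has zero columns for $k<0$ and zero rows for $k\ge\ell$, and only the block with indices $0,\ldots,\ell-1$ contributes to $\det(I-\la qK_n)$. The $j,k$ entry of this block is the coefficient of $w^{\ell-1-j}$ in
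\[G(w)\,\ph(w)^k=G\cdot A_\ell\,w^{\ell-1-k}.\]
As the reduction in (\ref{T}) is now modulo $w^\ell$, the block is exactly the matrix of $T$ in the basis $w^{\ell-1},\ldots,w,1$. Hence (\ref{finite}) reads
\be \EE\,(\la;\tau)_{N_n}=\det(I-\la qK_n).\label{En}\ee
The expectation is a finite sum, so (\ref{ind}) gives
\be \PP(N_n\ge m)=\int\frac{\det(I-\la qK_n)}{(\la;\tau)_m}\,\frac{d\la}{\la}.\label{mainn}\ee

It remains to let $n\to\infty$. Since $n\delta\to t$, we have $f_n(\xi)\to\xi^xe^{\ep(\xi)t}$ uniformly on $\CR$. The operator $K_n$ is a fixed trace class operator followed by multiplication by $f_n$, so $K_n\to K$ in trace norm. The determinants therefore converge uniformly on the $\la$-contour, and the right side of (\ref{mainn}) tends to the right side of (\ref{main}).

For the left side we run all the processes with the same clocks. Give the bonds of $\Z$ independent Poisson clocks of rate one, and label each ring independently ``left'' with probability $q$ or ``right'' with probability $p$. To \emph{execute} a ring is to put the particle on the side named if the bond holds exactly one particle, and otherwise to do nothing. Executing every ring when it occurs produces ASEP. Now divide $(0,t]$ into $n$ equal intervals, and when the $i$th sweep reaches bond $b$ let it execute the first ring of $b$ in the $i$th interval, if there is one. These steps use independent randomness and have transition matrices $M_b(\delta)$, so they produce the finite system.

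Almost surely there are bonds $b_-<\min(0,x)$ and $b_+>\max(0,x)$ that do not ring in $[0,t]$. No particle crosses them in either process, so $N$ and $N_n$ depend only on the moves made on the bonds between them. Almost surely these bonds have finitely many rings up to time $t$, at distinct times in $(0,t)$, and for large $n$ the rings fall in distinct intervals. A ring at time $\sigma$ falls in the interval $i=\lceil n\sigma/t\rceil$, and the $i$th sweep covers the bonds from $1-i$ to $x+n-i$. Both $i$ and $n-i$ tend to infinity, so for large $n$ this ring is executed. The two processes then make the same moves between $b_-$ and $b_+$, in the same order and from the same initial state.

Hence almost surely $N_n=N$ for all large $n$, and the left side of (\ref{mainn}) tends to $\PP(N\ge m)=\PP(x_m(t)\le x)$. This proves (\ref{main}).

\medskip
\noindent{\bf Remark}. When $p<q$, letting $n\to\infty$ in (\ref{En}) gives
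\[|\det(I-\la qK)|\le\prod_{j\ge0}(1+|\la|\,\tau^j)\]
for all $x$ and $t$. This is the uniform bound, called (ii) in \cite[Section III]{TW2}, that was missing from the derivation of the scaling limit conjectured there. The bound can also be read off from \cite{BCS}, and the limit itself was proved in \cite{TW3}.

\end{document}
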